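\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left|#1 \right|}

\begin{document}

\title[Resonances of radial potentials]{A short proof of the resonance
asymptotics for radial potentials on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, 35P25; Secondary 31A05}

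\begin{abstract}
Borthwick and Crompton proved a Weyl law, with an explicit constant, for the
resonances of a compactly supported radial potential on $\bbH^{n+1}$ that
vanishes to finite order at the boundary of its support. We give a short proof
that uses neither the scattering determinant nor uniform asymptotic expansions
of special functions. Resonances are counted one spherical harmonic mode at a
time, and the maximum principle reduces the required lower bound to an estimate
at a single real point, where it follows from positivity. The argument also
allows vanishing to infinite order, if the values of the potential near the
boundary lie in a sector of opening less than $\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

This paper concerns the resonances of $\Delta+V$, where $\Delta\ge n^2/4$ is the
Laplacian on $\bbH^{n+1}$, $n\ge1$, and $V$ is a bounded complex potential with
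compact support. The resolvent $R_V(s):=(\Delta+V-s(n-s))^{-1}$ continues
meromorphically from large $\re s$ to $\bbC$, as a map
$L^2_{\rm cpt}\to L^2_{\rm loc}$ with poles of finite rank. These poles are the
resonances, and the multiplicity of a resonance is the rank of the residue. We
write $N_V(t)$ for the number of resonances in $\abs{s-\nh}\le t$, with
multiplicity. For $V=0$ it is classical that
\begin{equation}\label{N0.asymp}
N_0(t)=A_n^{(0)}t^{n+1}+O(t^n),\qquad
A_n^{(0)}:=\begin{cases}\frac{2}{(n+1)!}& n\text{ odd},\\
0& n\text{ even}.\end{cases}
\end{equation}

For perturbations supported in a ball of radius $r_0$, Borthwick
\cite{Borthwick:2010} found a sharp constant for the upper bound on the
integrated counting function. To define it, let $\re\alpha>0$ and
$q:=\sqrt{1+\alpha^2\sinh^2r}$, and set
\begin{equation}\label{H.def}
H(\alpha,r):=\re\Bigl[2\alpha\log(\alpha\cosh r+q)-\alpha\log(\alpha^2-1)\Bigr]
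+\log\abs{\frac{\cosh r-q}{\cosh r+q}},
\end{equation}
with principal branches. In the case of potentials the constant is
\begin{equation}\label{An.def}
A_n(r_0):=A_n^{(0)}+\frac{n+1}{\pi\Gamma(n)}\int_{-\frac\pi2}^{\frac\pi2}
\int_0^\infty\frac{[H(xe^{i\theta},r_0)]_+}{x^{n+2}}\>dx\>d\theta,
\end{equation}
where $[h]_+:=\max(h,0)$. It is positive, because $H(x,r_0)\sim 2r_0x$ as
$x\to+\infty$. The main theorem of Borthwick--Crompton \cite[Thm.~1.2]{BC:2014}
says that radial potentials attain this constant.

\begin{theorem}[Borthwick--Crompton]\label{BC.thm}
Let $V=V(r)\in L^\infty(\bbH^{n+1},\bbC)$ be radial and supported in
$\{r\le r_0\}$. Suppose that $V|_{[0,r_0]}$ is continuous near $r_0$, and that
$V(r)\sim\kappa(r_0-r)^\beta$ as $r\to r_0^-$, where $\kappa\ne0$ and
$\beta\ge0$. Then
\[
N_V(t)\sim A_n(r_0)\,t^{n+1}.
\]
\end{theorem}

The Euclidean prototype is due to Zworski \cite{Zworski:1989a}, and its constant
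was identified by Stefanov \cite{Stefanov:2006}. Dinh--Vu \cite{DV:2014} added a
remainder estimate, and Cunningham \cite{Cunningham} recently treated step
potentials in even dimensions. These proofs rest on Olver's uniform Airy-type
expansions, as does the one in \cite{BC:2014}. The latter inserts the expansions
into a recursive solution of the radial equation, with a separate analysis for
low modes. It also needs a factorization of the relative scattering determinant,
a bound on the scattering phase, and minimum modulus estimates in the regions
where the asymptotics give no lower bound.

Our purpose is to prove Theorem~\ref{BC.thm} without these tools. The argument
uses less about $V$, and gives the following statement.

\begin{theorem}\label{main.thm}
Let $V\in L^\infty(\bbH^{n+1},\bbC)$ be radial, and let $r_0\in(0,\infty)$ be
the maximum of $r$ on its essential support. Suppose that for some
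$r_1\in(0,r_0)$, $\gamma>0$, and $\omega\in\bbC$ with $\abs\omega=1$,
\begin{equation}\label{sector}
\re\bigl(\omega V(r)\bigr)\ge\gamma\abs{V(r)}\quad\text{for a.e. }r\in(r_1,r_0).
\end{equation}
Then $N_V(t)\sim A_n(r_0)\,t^{n+1}$.
\end{theorem}

Theorem~\ref{BC.thm} follows by taking $\omega=\bar\kappa/\abs\kappa$ and
$\gamma=\tfrac12$.

The proof runs as follows. Set $z=s-\nh$. The resonances in the spherical
harmonic mode of degree $l=k-\frac{n-1}2$ are counted by a one-dimensional
Fredholm determinant $D_k(z)$. Within one mode, the free resolvents at $z$ and
$-z$ differ by an operator of rank one, so that
\[
D_k(-z)=D_k(z)\bigl(1+c_k(z)b_k(z)\bigr),
\]
where $c_k$ is elementary and $b_k$ is a single matrix element. For $z=k\alpha$
with $\re\alpha>0$, we have $D_k(z)\to1$, and the Cauchy--Schwarz inequality
bounds $\limsup k^{-1}\log\abs{b_k(k\alpha)}$ by an explicit harmonic function.
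At $\alpha=1$ the free solution is positive, and \eqref{sector} shows that the
bound is attained there. By the maximum principle it is attained everywhere, in
the $L^1_{\rm loc}$ sense. This is enough to count zeros. Since sets of measure
zero can be ignored, we need no asymptotics at turning points, on the critical
line, or on the curve $\{H=0\}$. In exchange, we get no remainder estimate beyond
the $o(t^{n+1})$ of Theorem~\ref{BC.thm}.

Several of the ingredients have a history. The identity between Jost functions
and Fredholm determinants is due to Jost--Pais \cite{JP:1951}, and Froese
\cite{Froese:1997} and Simon \cite{Simon:2000} used such determinants to count
resonances in one dimension. Bounding a determinant through singular values and
a reflection formula is the standard route to upper bounds
\cite{Melrose:1983, Zworski:1989b}. The dominant role of the first Born term is
already central in \cite{Zworski:1989a, BC:2014}. Lower bounds from positivity at
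real $z$ go back to Lax--Phillips \cite{LP:1969} and Vasy \cite{Vasy:1997}.
Christiansen \cite{Christ:2005, Christ:2012} used plurisubharmonicity to pass
from one extremal potential to generic ones, and we use the same principle in the
spectral variable. For counting zeros by way of subharmonic functions, see
Sj\"ostrand \cite{Sjostrand:2010} and Dinh--Nguy\^en \cite{DN:2017}.

No estimate from \cite{Borthwick:2010} or \cite{BC:2014} is used. We rely on
three exact identities for Legendre functions, textbook facts about ordinary
differential equations and trace class operators, and the compactness theorem for
subharmonic functions.

In \S\ref{radial.sec} we separate variables and define $D_k$, and in
\S\ref{count.sec} we relate its zeros to resonances. Rough bounds, uniform in
$k$, are proved in \S\ref{det.sec}. The limit of $k^{-1}\log\abs{D_k(k\alpha)}$
is computed in \S\ref{asym.sec}, and \S\ref{sum.sec} sums over the modes to prove
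Theorem~\ref{main.thm}. The appendix records what we need about subharmonic
functions.

\section{Radial scattering in $\bbH^{n+1}$}\label{radial.sec}

From now on $V$ is bounded, radial, and supported in $\{r\le r_0\}$, and
$z:=s-\nh$. Let $Y$ be a spherical harmonic of degree $l$ on $S^n$. On functions
$(\sinh r)^{-n/2}w(r)Y$ with $w\in L^2(0,\infty)$, the operator
$\Delta+V-s(n-s)$ acts as $L_k+V+z^2$, where
\[
L_k:=-\del_r^2+\frac{k^2-\frac14}{\sinh^2r},\qquad k:=l+\frac{n-1}2.
\]
As a restriction of $\Delta-n^2/4$, the operator $L_k$ is self-adjoint and
non-negative. It occurs with multiplicity $\mu_k$, the dimension of the space of
spherical harmonics of degree $l$, and
\begin{equation}\label{mu.asymp}
\mu_k\sim\frac{2k^{n-1}}{\Gamma(n)}\quad\text{as }k\to\infty.
\end{equation}
Sums and limits in $k$ are always taken over $\frac{n-1}2+\bbN_0$. Wronskians are
written $\calW[u,v]:=uv'-u'v$.

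\subsection{Model resolvent}

The equation $(L_k+z^2)w=0$ has the solutions
\[
\begin{split}
p_k(r,z)&:=\sqrt{2\pi}\,\Gamma(k+\tfrac12)\,(\sinh r)^{\frac12}
P^{-k}_{z-1/2}(\cosh r),\\
f_k(r,z)&:=\frac{\Gamma(k+\frac12+z)}{\sqrt{2\pi}\,\Gamma(k+\frac12)}\,
(\sinh r)^{\frac12}\bQ^k_{z-1/2}(\cosh r),
\end{split}
\]
where $P$ and $\bQ$ are the Legendre functions in Olver's normalization, which
are entire in $z$. For fixed $k$, as $r\to0$,
\begin{equation}\label{origin}
p_k\sim C_kr^{k+\frac12}\ \text{ with }C_k>0,\qquad
f_k=O\bigl(r^{\frac12-k}\abs{\log r}\bigr),
\end{equation}
locally uniformly in $z$ away from the poles of $f_k$. For $\re z>0$, the
solution $f_k$ decays like $e^{-zr}$ at infinity.

The three identities that we quote are the Wronskian formula, the connection
formula \cite[\S14.2(iv), \S14.9(iii)]{DLMF}, and the Mehler--Dirichlet integral
\cite[\S3.7]{Erdelyi}. In our normalization they read
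\begin{gather}
\calW[f_k,p_k]=1,\label{wronsk}\\
f_k(r,-z)-f_k(r,z)=c_k(z)\,p_k(r,z),\label{connect}\\
p_k(r,z)=\int_{-r}^r
\left(\frac{\cosh r-\cosh\xi}{\sinh r}\right)^{k-\frac12}e^{z\xi}\>d\xi,
\label{mehler}
\end{gather}
where
\[
c_k(z):=\frac{\sin\pi z}{2\pi}\>
\frac{\Gamma(k+\frac12+z)\,\Gamma(k+\frac12-z)}{\Gamma(k+\frac12)^2}.
\]
(For instance, $p_{1/2}=2z^{-1}\sinh zr$, $f_{1/2}=\frac12e^{-zr}$, and
$c_{1/2}=z/2$.) Because $2k$ is an integer, the functional equations of $\Gamma$
reduce $c_k$ to a finite product,
\begin{equation}\label{c.prod}
c_k(z)=\eta(z)\prod_{\substack{m\in k-\frac12-\bbN_0\\ m>0}}
\Bigl(1-\frac{z^2}{m^2}\Bigr),\qquad
\eta(z):=\begin{cases}\frac1{2\pi}\tan\pi z& n\text{ odd},\\
z/2& n\text{ even}.\end{cases}
\end{equation}

The function $p_k$ is even and entire in $z$, while $f_k$ is holomorphic for
$\re z>-k-\frac12$. By \eqref{connect}, $f_k$ is entire if $n$ is even, and has
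simple poles at $-k-\frac12-\bbN_0$ if $n$ is odd. In both cases
$\cos(\pi z)f_k$ is entire.

Let $K_k(z)$ be the operator on $L^2(0,r_0)$ with kernel
\[
G_k(r,r';z):=p_k(r_<,z)f_k(r_>,z),\qquad r_<:=\min(r,r'),\quad r_>:=\max(r,r').
\]
By \eqref{origin} this kernel is continuous on $[0,r_0]^2$. For $\re z>0$, the
operator $K_k(z)$ is the compression of $(L_k+z^2)^{-1}$ to $(0,r_0)$. From
\eqref{connect} we get
\begin{equation}\label{K.refl}
K_k(-z)=K_k(z)+c_k(z)\,p_k\otimes p_k,
\end{equation}
where $p_k\otimes p_k$ has kernel $p_k(r,z)p_k(r',z)$. We write
$\norm{p_k(z)}$ for the norm of $p_k(\cdot,z)$ in $L^2(0,r_0)$.

\subsection{Jost functions}

Fix $k$ and let $J(r,r'):=p_k(r)f_k(r')-f_k(r)p_k(r')$. This is even in $z$ by
\eqref{connect}, and therefore entire. By \eqref{origin},
$\abs{J(r,r')}\le C(r/r')^{k+1/2}$ for $r'\le r$, with $r$ and $z$ in bounded
sets. Hence iteration solves the Volterra equation
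\begin{equation}\label{volterra}
\varphi(r)=p_k(r)+\int_0^rJ(r,r')V(r')\varphi(r')\>dr'.
\end{equation}
The result is a solution of $(L_k+V+z^2)\varphi=0$ that is entire in $z$, with
$\varphi\sim p_k$ as $r\to0$. By reduction of order, its multiples are the only
solutions that give functions regular at the origin of $\bbH^{n+1}$.

Let $g$ be the solution of the same equation that equals $f_k$ for $r\ge r_0$.
The \emph{Jost function} is
\begin{equation}\label{D.def}
D_k(z):=\calW[g,\varphi]=1+\int_0^{r_0}f_kV\varphi\>dr,
\end{equation}
where the second expression comes from \eqref{volterra} at $r\ge r_0$. It is
holomorphic for $\re z>-k-\frac12$, and
\[
E_k(z):=\cos(\pi z)D_k(z)
\]
is entire. For $\re z$ large, $L_k+V+z^2$ is invertible. Thus $D_k(z)\ne0$ there,
and the inverse has kernel
\begin{equation}\label{GV}
\frac{\varphi(r_<,z)\,g(r_>,z)}{D_k(z)}.
\end{equation}
By meromorphic continuation, \eqref{GV} represents $R_V(\nh+z)$ in the mode $k$
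for all $z$.

\section{Counting resonances by modes}\label{count.sec}

Let $d_k(t)$ be the number of zeros minus the number of poles of $D_k$ in
$0<\abs z\le t$, counted with multiplicity.

\begin{prop}\label{count.prop}
For $t>0$,
\[
N_V(t)=N_V(0)+N_0(t)+\sum_k\mu_k\,d_k(t).
\]
\end{prop}

\begin{proof}
A residue of $R_V$ preserves each mode, so its rank is the sum of its ranks in
the modes. Fix $k$ and $z_0\ne0$, and let $m_0\in\{0,1\}$ be the order of the
pole of $f_k$ at $z_0$. We claim that the residue of \eqref{GV} at $z_0$ has rank
\[
m:=m_0+\ord_{z_0}D_k.
\]
For $V=0$ we have $D_k=1$, so the claim also says that the free rank is $m_0$.
Since $N_0(0)=0$, the proposition follows by subtraction.

The solution $\tilde g:=(z-z_0)^{m_0}g$ is holomorphic near $z_0$ and is not the
zero solution at $z_0$. (For $m_0=0$ this follows from \eqref{wronsk}.) The
function $\tilde D:=\calW[\tilde g,\varphi]$ vanishes to order $m$ at $z_0$. If
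$m=0$ there is no pole, so assume $m\ge1$. Choose a solution $\chi$, holomorphic
near $z_0$, with $\calW[\chi,\varphi]=1$. Then
$\tilde g=B(z)\varphi+\tilde D(z)\chi$, with $B$ holomorphic and $B(z_0)\ne0$. Up
to a holomorphic term, \eqref{GV} therefore equals
$B\tilde D^{-1}\varphi(r)\varphi(r')$. Expand
\[
\varphi=\sum_{j\ge0}(z-z_0)^j\varphi_j,\qquad
B\tilde D^{-1}=\sum_{j\ge0}(z-z_0)^{j-m}a_j,\quad a_0\ne0.
\]
The residue is $\sum_{i+j<m}a_{m-1-i-j}\,\varphi_i(r)\varphi_j(r')$. Its
$m\times m$ coefficient matrix is anti-triangular with $a_0$ on the
anti-diagonal, and so is invertible. Finally, with
$\varphi_{-1}=\varphi_{-2}=0$,
\[
(L_k+V+z_0^2)\varphi_j=-2z_0\varphi_{j-1}-\varphi_{j-2}.
\]
Since $z_0\ne0$ and $\varphi_0\ne0$, the $\varphi_j$ are linearly independent,
and the rank is $m$.
\end{proof}

\section{General determinant estimates}\label{det.sec}

This section provides the rough bounds needed to take limits in $k$ and to sum
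over $k$. The hypothesis \eqref{sector} plays no role yet. From here on,
constants are independent of $k$.

\begin{prop}\label{bound.prop}
There exist $C,\delta>0$ with the following properties.
\begin{enumerate}
\item $\abs{E_k(z)}\le Ce^{C\abs z}$ for all $k$ and $z$.
\item As $k\to\infty$, $D_k(k\alpha)\to1$ pointwise for $\re\alpha>0$ and
uniformly for $\abs\alpha\le\delta$.
\item $\abs{d_k(t)}\le Ct$ for all $k$ and $t$, and $d_k(t)=0$ for
$t\le\delta k$.
\end{enumerate}
\end{prop}

The proof follows two lemmas. We denote singular values by
$\sigma_1\ge\sigma_2\ge\cdots$, and refer to \cite[Ch.~1--3]{Simon:TI} for their
basic properties and those of determinants.

\begin{lemma}\label{sing.lemma}
For $z=ae^{i\theta}$ with $a\ge1$ and $\abs\theta<\frac\pi2$,
\[
\sigma_j(K_k(z))\le\frac{C}{(j^2+a^2)\cos\theta}.
\]
\end{lemma}

\begin{proof}
Let $T$ be $(L_k+a^2)^{-1/2}$ followed by restriction to $(0,r_0)$. Then
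$K_k(z)=TUT^*$, where $U:=(L_k+a^2)(L_k+z^2)^{-1}$. For $\lambda\ge0$,
\[
\abs{\lambda+z^2}\ge\re\bigl[e^{-i\theta}(\lambda+z^2)\bigr]
=(\lambda+a^2)\cos\theta,
\]
so $\norm U\le1/\cos\theta$. Also $\norm T\le1/a$.

If $w=(L_k+a^2)^{-1/2}h$ and $v=(\sinh r)^{-n/2}w$, then dropping the angular
part of the quadratic form of $\Delta+1$ gives
\[
\int_0^{r_0}\bigl(\abs{v'}^2+\abs v^2\bigr)\sinh^nr\>dr
\le\bigl\Vert(L_k+\tfrac{n^2}4+1)^{\frac12}w\bigr\Vert^2
\le(\tfrac{n^2}4+1)\norm h^2.
\]
Thus $T$ is a uniformly bounded map followed by the inclusion $H^1\to L^2$ of
radial functions on the ball. That inclusion has singular values $O(1/j)$,
because $\sinh r\asymp r$ on $(0,r_0)$ and the radial Neumann eigenvalues of a
Euclidean ball grow like $j^2$. Hence $\sigma_j(T)^2\le C/(j^2+a^2)$, and the
claim follows from $\sigma_{2j-1}(TUT^*)\le\norm U\sigma_j(T)^2$.
\end{proof}

By Lemma~\ref{sing.lemma} and \eqref{K.refl}, $K_k(z)$ is trace class whenever
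$\abs z\ge1$, $\re z\ne0$, and $z$ is not a pole of $f_k$. For such $z$ we have
the formula of Jost and Pais, whose proof we recall.

\begin{lemma}\label{JP.lemma}
$D_k(z)=\det(1+VK_k(z))$.
\end{lemma}

\begin{proof}
Since $G_k$ is continuous, the determinant is given by Fredholm's series
\[
1+\sum_{m\ge1}\int_{0<x_1<\dots<x_m<r_0}
\det\bigl[G_k(x_i,x_j)\bigr]\,V(x_1)\cdots V(x_m)\>dx.
\]
(See \cite[Thm.~3.10]{Simon:TI} for continuous $V$. A bounded a.e.\ approximation
of $V$ approximates $VK_k$ in trace norm, which gives the general case.)
Subtracting $f_k(x_m)/f_k(x_{m-1})$ times row $m-1$ from row $m$ leaves only the
diagonal entry in that row. By induction we obtain
\[
\det\bigl[G_k(x_i,x_j)\bigr]=f_k(x_m)J(x_m,x_{m-1})\cdots J(x_2,x_1)p_k(x_1).
\]
This is a polynomial identity, so it persists where $f_k$ vanishes. The series is
now the one obtained by substituting the iterative solution of \eqref{volterra}
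into \eqref{D.def}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound.prop}]
The fraction in \eqref{mehler} is at most $\tanh(r/2)$, so
\begin{equation}\label{p.crude}
\abs{p_k(r,z)}\le p_0(r,0)\tanh^k(r/2)\,e^{r\abs z}
\le C\tanh^k(r_0/2)\,e^{r_0\abs z}
\end{equation}
for $r\le r_0$. The product over $m$ in \eqref{c.prod} is at most
$\cosh\pi\abs z$ in modulus, and $\tan\pi z$ is bounded on the circles
$\abs z\in\bbN$. Hence there are constants $M\ge\vep>0$ such that
\[
\abs{c_k(z)}\norm{p_k(z)}^2\le e^{Ma-\vep k}\quad\text{for }\abs z=a\in\bbN.
\]

Let $z=ae^{i\theta}$ with $a\in\bbN$ and $\abs\theta<\frac\pi2$. By
\eqref{K.refl},
\[
\sigma_1(K_k(-z))\le\sigma_1(K_k(z))+e^{Ma-\vep k},\qquad
\sigma_{j+1}(K_k(-z))\le\sigma_j(K_k(z)).
\]
We combine the two lemmas with Weyl's inequality
$\abs{\det(1+S)}\le\prod(1+\sigma_j(S))$ and the bound
$\prod(1+x^2/j^2)\le e^{\pi x}$ for $x\ge0$. The result is
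\begin{equation}\label{D.circle}
\log\abs{D_k(\pm ae^{i\theta})}\le\frac{C}{\sqrt{\cos\theta}}+[Ma-\vep k]_+.
\end{equation}
The right side is integrable in $\theta$. This lets us cross the imaginary axis
by means of the Poisson inequality: for $F$ holomorphic on $\abs z\le a$,
\begin{equation}\label{poisson}
\log\abs{F(z)}\le\frac3{2\pi}\int_0^{2\pi}
\bigl[\log\abs{F(ae^{i\theta})}\bigr]_+\>d\theta\quad\text{for }\abs z\le a/2.
\end{equation}
Taking $F=E_k$ proves (1).

For $\re\alpha>0$, Lemma~\ref{sing.lemma} shows that $K_k(k\alpha)\to0$ in trace
norm, so $D_k(k\alpha)\to1$. For large $k$ we can also apply \eqref{poisson} to
$F=D_k$, with $a=\lfloor\vep k/M\rfloor\le k$. By \eqref{D.circle}, the functions
$D_k(k\alpha)$ are then uniformly bounded on a fixed disc centered at $0$. They
tend to $1$ on its right half, and Vitali's theorem gives (2).

For large $k$, (2) shows that $d_k(t)=0$ for $t\le\delta k$ and that
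$\abs{E_k(0)}\ge\frac12$. By (1) and Jensen's formula, $E_k$ has at most $Ct$
zeros in $\abs z\le t$ for $t\ge1$. The same holds for $\cos\pi z$, and (3)
follows. For each of the finitely many remaining $k$, $E_k$ is a non-zero
function of exponential type and $d_k(t)$ vanishes for small $t$. These are
covered by enlarging $C$ and shrinking $\delta$.
\end{proof}

\section{High-frequency limit}\label{asym.sec}

We now assume the hypotheses of Theorem~\ref{main.thm}. The aim of this section
is to find the exponential growth rate of $D_k$ on the scale $z=k\alpha$.

\begin{prop}\label{limit.prop}
As $k\to\infty$,
\[
\frac1k\log\abs{D_k(k\alpha)}\to u(\alpha):=
\begin{cases}0&\re\alpha\ge0,\\ [H(-\alpha,r_0)]_+&\re\alpha<0,\end{cases}
\]
and $k^{-1}\log\abs{E_k(k\alpha)}\to u(\alpha)+\pi\abs{\im\alpha}$, both in
$L^1_{\rm loc}(\bbC)$.
\end{prop}

\subsection{Growth of the free solution}

For $\re\alpha>0$, the root $q=\sqrt{1+\alpha^2\sinh^2r}$ has positive real part.
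Therefore
\[
\psi(\alpha,r):=\alpha\log\frac{\alpha\cosh r+q}{\alpha+1}
+\log\frac{\sinh r}{\cosh r+q}
\]
is holomorphic in this half-plane. Using
\begin{equation}\label{q.id}
q^2-\cosh^2r=(\alpha^2-1)\sinh^2r,
\end{equation}
one computes $\del_r\psi=q/\sinh r$. In particular, $\re\psi$ is strictly
increasing in $r$.

For real $z$ and $k\ge1$, the function $p_k(r,z)$ is positive and increasing in
$r$, because the fraction in \eqref{mehler} has $r$-derivative
$(\cosh r\cosh\xi-1)/\sinh^2r>0$.

\begin{lemma}\label{p.lemma}
For real $\alpha>0$ and $r>0$,
\begin{equation}\label{p.real}
\lim_{k\to\infty}\frac1k\log p_k(r,k\alpha)=\psi(\alpha,r).
\end{equation}
For all $\alpha$ with $\re\alpha>0$,
\begin{equation}\label{p.upper}
\limsup_{k\to\infty}\frac1k\log\norm{p_k(k\alpha)}\le\re\psi(\alpha,r_0).
\end{equation}
\end{lemma}

\begin{proof}
For real $\alpha>0$, set $\Phi(\xi):=e^{\alpha\xi}(\cosh r-\cosh\xi)/\sinh r$. By
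\eqref{mehler},
\[
p_k(r,k\alpha)^{1/k}
=\left(\int_{-r}^r\Phi^{k-\frac12}e^{\alpha\xi/2}\>d\xi\right)^{1/k}
\to\max_{[-r,r]}\Phi.
\]
The maximum occurs where $\sinh\xi=\alpha(\cosh r-\cosh\xi)$. This is a quadratic
equation in $e^\xi$, and its root with $\xi>0$ satisfies
\[
e^\xi=\frac{\alpha\cosh r+q}{\alpha+1},\qquad
\cosh r-\cosh\xi=\frac{\sinh^2r}{\cosh r+q}.
\]
This proves \eqref{p.real}.

For $k\ge1$, the function $p_k(r,\cdot)$ has no zeros with $\re z>0$. Indeed, if
$p_k(r,z)=0$, then integration by parts gives
\[
-z^2\int_0^r\abs{p_k}^2\>dx=\int_0^r\Bigl(\abs{p_k'}^2
+\frac{k^2-\frac14}{\sinh^2x}\abs{p_k}^2\Bigr)\>dx>0.
\]
So $p_k(r,k\alpha)^{1/k}$ extends holomorphically from $\alpha>0$ to
$\re\alpha>0$. By \eqref{p.crude} it is bounded there by $Ce^{r_0\abs\alpha}$,
for $r\le r_0$.

Suppose that $x_k\in(0,r_0]$ and $x_k\to x$ along a subsequence. For real
$\alpha>0$, \eqref{p.real} and monotonicity in $r$ imply that
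\[
p_k(x_k,k\alpha)^{1/k}\to e^{\psi(\alpha,x)},
\]
where the right side is read as $0$ if $x=0$. By Vitali's theorem this limit
holds for all $\re\alpha>0$. Given $\alpha$, choose $x_k$ to maximize
$\abs{p_k(\cdot,k\alpha)}$ on $[0,r_0]$. Since $\re\psi$ increases with $r$, we
obtain \eqref{p.upper}.
\end{proof}

\subsection{The rank-one term}

Let $\Omega$ be an open disc that contains $1$ and has closure in
$\{\re\alpha>0\}$. Such discs exhaust the half-plane. By Lemma~\ref{sing.lemma},
$\norm{K_k(k\alpha)}\le C_\Omega k^{-2}$ on $\Omega$. For large $k$, then,
\[
b_k(z):=\int_0^{r_0}p_k\cdot(1+VK_k(z))^{-1}(Vp_k)\>dr
\]
is holomorphic for $z\in k\Omega$, and
\begin{equation}\label{b.upper}
\abs{b_k(z)}\le2\norm V_\infty\norm{p_k(z)}^2.
\end{equation}
By Lemma~\ref{JP.lemma}, \eqref{K.refl}, and the identity
$\det(1+S)=1+\operatorname{tr}S$ for $S$ of rank one,
\begin{equation}\label{D.refl}
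D_k(-z)=D_k(z)\bigl(1+c_k(z)b_k(z)\bigr).
\end{equation}
The next lemma is the only place where the behavior of $V$ near $r_0$ matters.

\begin{lemma}\label{b.lemma}
As $k\to\infty$, $k^{-1}\log\abs{b_k(k\alpha)}\to2\re\psi(\alpha,r_0)$ in
$L^1_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
The functions
\[
v_k(\alpha):=\frac1k\log\abs{b_k(k\alpha)}-2\re\psi(\alpha,r_0)
\]
are subharmonic on $\Omega$. They are uniformly bounded above by \eqref{b.upper}
and \eqref{p.crude}, and $\limsup v_k\le0$ by \eqref{p.upper}. In view of the
maximum principle, in the form of Lemma~\ref{sub.lemma}(2), it suffices to show
that $\liminf v_k(1)\ge0$.

Write $p:=p_k(\cdot,k)$, which is positive and increasing, and $K:=K_k(k)$. From
$(1+VK)^{-1}V=V-VK(1+VK)^{-1}V$ we get
\[
\abs{b_k(k)-\int_0^{r_0}Vp^2\>dr}\le2\norm K\norm{Vp}^2
\le\frac C{k^2}\int_0^{r_0}\abs Vp^2\>dr.
\]
Fix $r_2\in(r_1,r_0)$. For large $k$, the hypothesis \eqref{sector} gives
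\[
\begin{split}
\re\bigl(\omega b_k(k)\bigr)
&\ge\frac\gamma2\int_{r_1}^{r_0}\abs Vp^2\>dr-2\int_0^{r_1}\abs Vp^2\>dr\\
&\ge\frac\gamma2\,p(r_2)^2\int_{r_2}^{r_0}\abs V\>dr-Cp(r_1)^2.
\end{split}
\]
The last integral is positive by the definition of $r_0$, and
$p(r_1)/p(r_2)\to0$ by \eqref{p.real}. Hence
$\liminf k^{-1}\log\abs{b_k(k)}\ge2\psi(1,r_2)$. Now let $r_2\to r_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit.prop}]
Let $\re\alpha>0$ and $\alpha\notin\bbR$. Then
$k^{-1}\log\abs{\eta(k\alpha)}\to0$, and the logarithm of the product in
\eqref{c.prod} gives a Riemann sum:
\[
\begin{split}
\frac1k\log\abs{c_k(k\alpha)}
&\to\int_0^1\log\abs{1-\frac{\alpha^2}{y^2}}\>dy\\
&=\re\bigl[(\alpha+1)\log(\alpha+1)-(\alpha-1)\log(\alpha-1)\bigr].
\end{split}
\]
Adding $2\re\psi(\alpha,r_0)$ to this limit yields
\[
\re\bigl[2\alpha\log(\alpha\cosh r_0+q)-\alpha\log(\alpha^2-1)\bigr]
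+\log\abs{\frac{(\alpha^2-1)\sinh^2r_0}{(\cosh r_0+q)^2}},
\]
which equals $H(\alpha,r_0)$ by \eqref{q.id}. By Lemma~\ref{b.lemma}, therefore,
$k^{-1}\log\abs{(c_kb_k)(k\alpha)}\to H(\alpha,r_0)$ locally in measure on the
right half-plane.

In each of the two open quadrants of this half-plane, $H(\cdot,r_0)$ is harmonic
and tends to $2\log\tanh(r_0/2)\ne0$ at the origin. So $H\ne0$ almost everywhere.
For any numbers $w_k$ with $k^{-1}\log\abs{w_k}\to h\ne0$, we have
$k^{-1}\log\abs{1+w_k}\to[h]_+$. We apply this to \eqref{D.refl} along a.e.\
convergent subsequences, and recall that $D_k(k\alpha)\to1$ for $\re\alpha>0$. It
follows that $k^{-1}\log\abs{D_k(k\alpha)}\to u$ locally in measure on $\bbC$.

Off the real axis, $k^{-1}\log\abs{\cos\pi k\alpha}\to\pi\abs{\im\alpha}$. Thus
the two subharmonic sequences $k^{-1}\log\abs{E_k(k\alpha)}$ and
$k^{-1}\log\abs{\cos\pi k\alpha}$ converge locally in measure. Both are locally
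uniformly bounded above, the first by Proposition~\ref{bound.prop}(1). By
Lemma~\ref{sub.lemma}(1) they converge in $L^1_{\rm loc}(\bbC)$, and so does
their difference.
\end{proof}

\section{Asymptotics of the resonance count}\label{sum.sec}

It remains to convert Proposition~\ref{limit.prop} into a count of zeros and to
add up the modes.

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Take the distributional Laplacian in Proposition~\ref{limit.prop}. The zero
counting measures of $E_k(k\,\cdot)$, divided by $k$, then converge weakly to a
positive measure $\nu$ on $\bbC$. Set
\[
\varrho(x):=\nu\{\abs\alpha\le x\}-2x,
\]
where $2x$ accounts for the zeros of the cosine. For all $x>0$ except the
countably many radii of circles charged by $\nu$,
\begin{equation}\label{d.lim}
\frac{d_k(t)}k\to\varrho(x)\quad\text{as }k\to\infty\text{ and }\frac tk\to x.
\end{equation}
By Proposition~\ref{bound.prop}(3), $\abs{\varrho(x)}\le Cx$, and $\varrho(x)=0$
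for $x<\delta$.

For large $k$, Jensen's formula reads
\[
\int_0^x\frac{d_k(ky)}{k}\>\frac{dy}y
=\frac1{2\pi k}\int_0^{2\pi}\log\abs{D_k(kxe^{i\theta})}\>d\theta
-\frac1k\log\abs{D_k(0)}.
\]
The left side converges for each $x$, by dominated convergence. The right side
converges in $L^1_{\rm loc}(0,\infty)$, by Proposition~\ref{limit.prop} and the
fact that $D_k(0)\to1$. Thus, for almost every $x$,
\begin{equation}\label{jensen.lim}
\int_0^x\varrho(y)\>\frac{dy}y
=\frac1{2\pi}\int_{-\frac\pi2}^{\frac\pi2}[H(xe^{i\theta},r_0)]_+\>d\theta.
\end{equation}

Now write the sum over modes as an integral,
\[
\frac1{t^{n+1}}\sum_k\mu_k\,d_k(t)
=\int_0^\infty\frac{\mu_k}{t^{n-1}}\,\frac{d_k(t)}t\>dy,
\qquad k=\tfrac{n-1}2+\lfloor ty\rfloor.
\]
By \eqref{mu.asymp} and Proposition~\ref{bound.prop}(3), for $t\ge1$ the
integrand is uniformly bounded and vanishes for $y>1+1/\delta$. By \eqref{d.lim}
it tends to $2y^n\varrho(1/y)/\Gamma(n)$ for almost every $y$. Dominated
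convergence, the substitution $x=1/y$, and Fubini's theorem give
\[
\begin{split}
\lim_{t\to\infty}\frac1{t^{n+1}}\sum_k\mu_k\,d_k(t)
&=\frac2{\Gamma(n)}\int_0^\infty\frac{\varrho(x)}{x^{n+2}}\>dx\\
&=\frac{2(n+1)}{\Gamma(n)}\int_0^\infty
\left(\int_0^x\varrho(y)\>\frac{dy}y\right)\frac{dx}{x^{n+2}}.
\end{split}
\]
By \eqref{jensen.lim} and \eqref{An.def}, this equals $A_n(r_0)-A_n^{(0)}$. The
theorem follows from Proposition~\ref{count.prop} and \eqref{N0.asymp}.
\end{proof}

\appendix
\section{Limits of subharmonic functions}

Let $v_k$ be subharmonic functions on a connected open set $X\subset\bbC$,
uniformly bounded above on compact subsets. The compactness theorem
\cite[Thm.~4.1.9]{Hormander} states that either $v_k\to-\infty$ uniformly on
compact subsets, or some subsequence converges in $L^1_{\rm loc}(X)$ to a
subharmonic function $v$. Along such a subsequence, $\limsup v_k\le v$ at every
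point, with equality almost everywhere. We have used two standard consequences.

\begin{lemma}\label{sub.lemma}
Let $v_k$ be as above.
\begin{enumerate}
\item If $v_k$ converges locally in measure to a function that is finite almost
everywhere, then it converges to that function in $L^1_{\rm loc}(X)$.
\item If $\limsup v_k\le0$ on $X$ and $\liminf v_k(\alpha_0)\ge0$ at one point
$\alpha_0\in X$, then $v_k\to0$ in $L^1_{\rm loc}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, no subsequence tends to $-\infty$ uniformly on compact sets. Every
subsequence therefore has a further subsequence with a subharmonic limit $v$ in
$L^1_{\rm loc}$, and we need only identify $v$. In case (1) it agrees almost
everywhere with the limit in measure. In case (2) we have $v\le0$ almost
everywhere, hence everywhere by the sub-mean value inequality, while
$v(\alpha_0)\ge0$. The maximum principle gives $v\equiv0$.
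\end{proof}

\end{document}
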